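\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\LARGE On solving the $\opa$ Cauchy problem with one weight}%
\footnote{{\bf Key words:} zero Cauchy data, weak pseudoconvexity,
weighted $L^2$ estimates\\
{\bf Mathematics Subject Classification:} 32W05, 32F10, 32F32}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We give a short proof of the vanishing theorems of Brinkschulte and Hill for
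$\opa$-cohomology with zero Cauchy data on a weakly pseudoconvex hypersurface.
It rests on H\"ormander's $L^2$ estimate and interior elliptic regularity, and
it removes the strict pseudoconvexity assumption from the second theorem.
\end{abstract}

\section{Introduction}

Suppose that a $\opa$-closed form is given on one side of a piece of real
hypersurface $M$, and that its Cauchy data on $M$ are zero. Does it have a
primitive whose Cauchy data are zero too? We want the primitive on the whole of
the given domain, and smooth up to $M$.

To fix notation, let $r$ be a smooth real function on an open subset of an
$n$-dimensional complex manifold, with $dr\neq0$ on $M=\{r=0\}$, and let
$D=\{r\le0\}$. Thus $D$ contains $M$, but not the rest of its boundary, where no
growth condition is imposed. The forms with zero Cauchy data are the elements of
\[
\I_{(p,s)}(D)=r\,\mathcal C^\infty_{(p,s)}(D)
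 +\opa r\wedge\mathcal C^\infty_{(p,s-1)}(D).
\]
They make up a subcomplex of the Dolbeault complex of $D$, and the quotient is
the tangential Cauchy-Riemann complex of $M$. The three cohomologies are
related by the exact sequence
\begin{equation}\label{exact}
H^{p,q}(D,\I)\longrightarrow H^{p,q}(D)\longrightarrow H^{p,q}(M)
\longrightarrow H^{p,q+1}(D,\I).
\end{equation}
Our question is whether $H^{p,s}(D,\I)=0$.

Andreotti and Hill reduced existence and uniqueness in the Cauchy problem to
this question \cite{AH1}, and studied it locally under strict conditions on the
Levi form \cite{AH2}. Brinkschulte and Hill \cite{BH} treated a weakly
pseudoconvex $M$ in a Stein manifold, with $D$ cut off by a level set of a
pluriharmonic function. They proved vanishing for $s\le n-2$, and also for
$s=n-1$ under further assumptions, among them strict pseudoconvexity along the
edge of $M$. The analytic work in their proofs is done by Brinkschulte's theorem
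on smooth solutions with prescribed support in Lipschitz domains
\cite[Theorem 4.2]{B}. In degree $n-1$ they also use a Runge criterion from
\cite{AV} and an outward bump of the domain. We know of no later proof. The
statement dual to the support theorem, about extendible currents, has since been
proved for all relatively compact Stein open sets by Skoda \cite{Sk}.

The proof below uses none of these theorems. A weight which is a fixed negative
power of $|r|$ controls only finitely many derivatives at $M$. We use instead
one power series in $1/|r|$, fitted to the given form. It grows faster than
every power, while the derivatives of its logarithm grow only like powers. All
the equations can then be solved in $L^2$, where corners do no harm. Smoothness
is proved once, at the end, by interior regularity for a fixed elliptic operator
across $M$. No sequence of increasingly regular solutions is needed, and the
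domain is never enlarged.

Several ingredients are borrowed. The reduction to data vanishing to infinite
order is from \cite{AH1}. Cutting off the data and correcting the error in a
collar follows \cite{BH}, which builds on \cite{AH2}. Solving with prescribed
support by $L^2$ duality is a standard method; see \cite{CS} and \cite{ChS}. The
idea of forcing decay by singular weights, and turning it into smoothness by
ellipticity, we know from \cite{B}. Fitting a weight to the data, and proving
approximation theorems with a large parameter in the weight, go back to
H\"ormander \cite[Chapter IV]{H}. Our contribution is the particular weight and
the short argument that it permits.

\section{The main results}

Let $\Omega$ be an open subset of a Stein manifold $X$ of dimension $n$, let
$r,g\in\mathcal C^\infty(\Omega)$ be real, and put
\[
D=\{r\le0,\ g<0\},\qquad M=\{r=0,\ g<0\},\qquad N=\{r\le0,\ g=0\}.
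\]
The standing assumptions are that $\ol D$ is a compact subset of $\Omega$, that
$dr\neq0$ on $\ol M$, that $dr\wedge dg\neq0$ on $\ol M\cap N$, and that
\begin{align}
&i\pa\opa r\ge0\quad\text{on } T^{1,0}M,\label{levi}\\
&i\pa\opa g=0\quad\text{in a neighborhood of } N\cap\ol D.\label{flat}
\end{align}
The first result is \cite[Theorem 2.1]{BH}.

\begin{theorem}\label{first}
$H^{p,s}(D,\I)=0$ for $0\le p\le n$ and $0\le s\le n-2$.
\end{theorem}

We prepare for the proof. Write
\[
Y=\{g<0\},\qquad G=D\setminus M,\qquad G(t)=G\cap\{g>t\}.
\]
Forms on $G$ or on a collar $G(t)$ are extended by zero to $Y$. Forms of
bidegree $(p,-1)$ are zero. Fix a smooth strictly plurisubharmonic function
$\psi$ on $X$, and measure lengths and volumes in the K\"ahler metric
$i\pa\opa\psi$. The space $L^2(U,w)$ consists of the forms $v$ with
$\int_U|v|^2w<\infty$, and $W^k_\loc$ denotes the local $L^2$ Sobolev space.
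Apart from Borel's lemma on Taylor series, we quote two classical results.

\begin{enumerate}
\item[(H)] {\it Let $U\subset G$ be an open set with a smooth plurisubharmonic
exhaustion function, and let $\Phi$ be smooth and plurisubharmonic on $U$. If
$\beta\in L^2(U,e^{-\Phi})$ is a $\opa$-closed $(a,b)$-form with $b\ge1$, then
$\beta=\opa\gamma$ in $U$ for some $\gamma$ with
\[
\int_U|\gamma|^2e^{-\Phi}\le C\int_U|\beta|^2e^{-\Phi}.
\]
The constant $C$ does not depend on $U$, $\Phi$ or $\beta$.}

This is H\"ormander's estimate in the form \cite[Chapter VIII, Theorem 6.1]{De}.
Regard $\beta$ as an $(n,b)$-form with values in $\Lambda^{n-a}TX$, and multiply
the metric of that bundle by $e^{-c\psi-\Phi}$. For a large $c$ depending only
on $\ol D$, its curvature is at least $i\pa\opa\psi$ in the sense of Nakano, and
$\psi$ is bounded on $\ol D$.

\item[(E)] {\it Let $\vartheta$ be the formal adjoint of $\opa$, without weight,
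and $P=\opa+\vartheta$. If $v\in L^2_\loc(Y)$ and $Pv\in W^k_\loc(Y)$, then
$v\in W^{k+1}_\loc(Y)$.}

This is interior regularity for the first order elliptic system $P$.
\end{enumerate}

By transversality, the zeros of $r$ on $\ol D$ near $\ol M$ belong to $\ol M$.
So we may fix $\rho\in\mathcal C^\infty(\Omega)$, equal to $-r$ near $\ol M$ and
positive on $\ol D\setminus\ol M$. We also fix $t_1<0$ such that $g$ is
pluriharmonic near $\ol D\cap\{g\ge t_1\}$.

\begin{lemma}\label{geometry}
Put $\lambda=e^{A\psi}/\rho$. If the constant $A$ is large, then $\log\lambda$
is plurisubharmonic on $G$. Moreover $G$ and the collars $G(t)$, $t_1\le t<0$,
have smooth plurisubharmonic exhaustion functions.
\end{lemma}

{\it Proof.} Let $L(\xi)$ be the complex Hessian of $r$ on a $(1,0)$-vector
$\xi$. At a point of $M$, split $\xi$ into a vector in $\ker\pa r$ and one of
length $O(|\pa r(\xi)|)$. Then (\ref{levi}) gives
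$L(\xi)\ge-C|\pa r(\xi)||\xi|$, uniformly on $M$. We can use $r$ as a local
coordinate near $\ol M$, and both $r$ and $g$ near $\ol M\cap N$. So each point
of $G$ near $\ol M$ is within distance $O(\rho)$ of $M$, and at such a point
$L(\xi)\ge-C|\pa r(\xi)||\xi|-C\rho|\xi|^2$. The complex Hessian of $-\log\rho$
there is
\[
\frac{|\pa r(\xi)|^2}{\rho^2}+\frac{L(\xi)}{\rho}\ \ge\ -C'|\xi|^2,
\]
and on the rest of $G$ it is bounded. The complex Hessian of $-\log(-g)$ is
nonnegative on $G(t_1)$ and bounded on the rest of $G$. Hence for large $A$ both
$\log\lambda$ and $\log\lambda-\log(-g)$ are plurisubharmonic. The second
function exhausts $G$. Adding $-\log(g-t)$ gives the required function on
$G(t)$.\hfill$\square$

\bigskip

Choose a smooth $\kappa:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to
$1$ on $[1,\infty)$, and put $\kappa_\varepsilon=\kappa(\rho/\varepsilon)$. On
$G$ we have
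\begin{equation}\label{cut}
|d\kappa_\varepsilon|\le C/\rho,\qquad\text{and}\qquad
\kappa_\varepsilon\to1,\quad d\kappa_\varepsilon\to0
\quad\text{pointwise as }\varepsilon\to0.
\end{equation}

{\it Proof of Theorem \ref{first}.} Let $f\in\I_{(p,s)}(D)$ be $\opa$-closed.

\medskip
{\it Step 1: we may assume that $f$ vanishes to infinite order on $M$.}
Write $f=r\alpha_0+\opa r\wedge\beta_0$, so that $f-\opa(r\beta_0)=r\alpha_1$ is
closed. If $r^k\alpha_k$ is closed and $k\ge1$, then
$k\,\opa r\wedge\alpha_k=-r\,\opa\alpha_k$ vanishes at the points of $M$.
Contraction with a $(0,1)$ vector field $Z$ such that $Zr=1$ on $M$ shows that
$\alpha_k=\opa r\wedge\beta_k+r\alpha_k'$ with smooth $\beta_k,\alpha_k'$. Thus
\[
r^k\alpha_k-\opa\Bigl(\frac{r^{k+1}\beta_k}{k+1}\Bigr)=r^{k+1}\alpha_{k+1}
\]
with $\alpha_{k+1}$ smooth, and we can continue. Borel's lemma gives a form in
$\I_{(p,s-1)}(D)$ with the expansion $\sum_{k\ge0}r^{k+1}\beta_k/(k+1)$ along
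$M$. Subtract its $\opa$ from $f$.

\medskip
{\it Step 2: the weight.}
Let $K_j=G\cap\{g\le-1/(j+1)\}$. By Step 1, $\int_{K_j}|f|^2\lambda^m<\infty$
for all $j$ and $m$. Choose $c_0\ge c_1\ge\dots>0$ with
$c_m\int_{K_m}|f|^2\lambda^{m+2}\le1$, and set
\[
w=F(\lambda),\qquad F(x)=\sum_{m\ge0}c_m\frac{x^m}{m!}.
\]
This weight has four properties on $G$.
\begin{enumerate}
\item[(a)] {\it $\log w$ is plurisubharmonic.} Indeed $\log F(e^y)$ is
increasing in $y$, and convex by H\"older's inequality, so Lemma
\ref{geometry} applies.
\item[(b)] {\it $\lambda f$, and hence $f$, lies in $L^2(K_j,w)$ for every $j$.}
In the series for $\int_{K_j}|\lambda f|^2w$ all terms are finite, and the
$m$th is at most $1/m!$ when $m\ge j$.
\item[(c)] {\it $\rho^{-m}=O(w)$ for every $m$,} since $c_m>0$.
\item[(d)] {\it Each derivative of $\log w$ of positive order is bounded by a
constant times a power of $1/\rho$.} Since the $c_m$ decrease,
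$0<F^{(k)}\le F$ on $[0,\infty)$ for all $k$. The derivatives of $\log F$ are
polynomials in the ratios $F^{(k)}/F$, so they are bounded. Now use the chain
rule.
\end{enumerate}

{\it Step 3: duality.}
Let $U$ be $G$ or a collar $G(t)$ with $t_1\le t<0$. The pairing
$\int_Uv\wedge\alpha$ makes the $(p,q)$-forms in $L^2(U,w)$ the dual of the
$(n-p,n-q)$-forms in $L^2(U,1/w)$. For $u,v\in L^2(U,w)$ of bidegrees $(p,q-1)$
and $(p,q)$, write $\opa_Uu=v$ if
\begin{equation}\label{weak}
\int_Uv\wedge\alpha=(-1)^{p+q}\int_Uu\wedge\opa\alpha
\qquad\text{whenever }\alpha,\ \opa\alpha\in L^2(U,1/w).
\end{equation}
This implies $\opa u=v$ in $U$. It remains true when $u$ and $v$ are extended by
zero to a larger collar or to $G$, since the forms $\alpha$ can be restricted.
We need two more facts.
\begin{enumerate}
\item[(i)] {\it Let $u$ be smooth on $U$, with $\lambda u$ and $\opa u$ in
$L^2(U,w)$. If each $\kappa_\varepsilon u$ has compact support in $U$, then
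$\opa_Uu=\opa u$.}

The test form $\kappa_\varepsilon u$ satisfies (\ref{weak}) with
$v=\opa(\kappa_\varepsilon u)$. Let $\varepsilon\to0$, using (\ref{cut}) and
dominated convergence.

\item[(ii)] {\it Let $v\in L^2(U,w)$ have bidegree $(p,q)$. If
$\int_Uv\wedge\alpha=0$ for all $\opa$-closed $\alpha\in L^2(U,1/w)$, then
$v=\opa_Uu$ for some $u$. When $q<n$, this hypothesis follows from
$\opa_Uv=0$.}

By the hypothesis, $\opa\alpha\mapsto(-1)^{p+q}\int_Uv\wedge\alpha$ is a well
defined functional on the forms $\opa\alpha$ occurring in (\ref{weak}). It is
bounded in $L^2(U,1/w)$, because (H) with $\Phi=\log w$ lets us choose $\alpha$
with $\|\alpha\|^2\le C\|\opa\alpha\|^2$. The Hahn-Banach theorem gives $u$.
(If $q=0$, every $\alpha$ is closed and $v=0$.) If $q<n$, then by (H) every
closed $\alpha$ is $\opa\gamma$ with $\gamma\in L^2(U,1/w)$, and $\opa_Uv=0$
gives $\int_Uv\wedge\opa\gamma=0$.
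\end{enumerate}

{\it Step 4: a solution in $L^2$.}
Take $t_1<t_2<\dots$ tending to $0$. Put $G_0=G$ and $\chi_0=0$. For $j\ge1$ put
$G_j=G(t_j)$, and let $\chi_j$ be a smooth function of $g$, equal to $1$ for
$g\le t_{j+1}$ and to $0$ for $g\ge t_{j+2}$. Set
\[
f_j=\opa(\chi_jf)=\opa\chi_j\wedge f.
\]
By (b) and (i) we have $\opa_{G_j}f_j=0$ and
$\opa_{G_j}\bigl((\chi_{j+1}-\chi_j)f\bigr)=f_{j+1}-f_j$. Since $s+1<n$, (ii)
gives forms $\varphi_j\in L^2(G_j,w)$, with $\varphi_0=0$, such that
\begin{equation}\label{correct}
\opa_{G_j}\varphi_j=f_j.
\end{equation}
Consequently
\[
v_j=(\chi_{j+1}-\chi_j)f-\varphi_{j+1}+\varphi_j
\]
satisfies $\opa_{G_j}v_j=0$. Since $s<n$, (ii) gives $u_j\in L^2(G_j,w)$ with
$\opa_{G_j}u_j=v_j$. Each $K_m$ meets only finitely many $G_j$, and $\sum v_j$
telescopes to $f$. So $u=\sum u_j$ solves $\opa u=f$ in $G$, and
$|u|^2w$ is locally integrable on $Y$.

\medskip
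{\it Step 5: a smooth solution.}
Choose a positive $\mu\in\mathcal C^\infty(Y)$ so small that
$u\in L^2(G,w\mu)$. Replace $u$ by the solution of $\opa u=f$ in $G$ which has
least norm in this space. It is orthogonal to $\opa$ of every test form on $G$,
that is, $\vartheta(w\mu u)=0$. Hence $Pu=f+Bu$ in $G$, where $B$ is an
operator of order zero whose coefficients are linear in the first derivatives
of $\log(w\mu)$. It follows that
\begin{equation}\label{system}
P(\rho^{-m}u)=\rho^{-m}f+\rho^{-m}B_mu,\qquad B_m=B-m\rho^{-1}[P,\rho],
\end{equation}
in $G$. The operator $B_m$ also has order zero. By (d), for any $k$ and $m$
there is an $\ell$ such that the coefficients of $\rho^\ell B_m$, extended by
zero, are of class $\mathcal C^k$ on $Y$.

We claim that, for every $k$,
\begin{equation}\label{claim}
\rho^{-m}u\in W^k_\loc(Y)\qquad\text{for all }m\ge0.
\end{equation}
For $k=0$ this follows from (c). In particular (\ref{system}) holds across $M$,
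on all of $Y$: apply $P$ to $\kappa_\varepsilon\rho^{-m}u$, and note that the
extra term $[P,\kappa_\varepsilon]\rho^{-m}u$ tends to $0$ in $L^2_\loc(Y)$ by
(\ref{cut}). Now assume (\ref{claim}) for some $k$. On the right of
(\ref{system}), the form $\rho^{-m}f$ is smooth on $Y$, and
\[
\rho^{-m}B_mu=(\rho^\ell B_m)(\rho^{-m-\ell}u)\in W^k_\loc(Y).
\]
So (E) gives (\ref{claim}) for $k+1$, and the claim is proved.

By Sobolev's lemma, $u$ is smooth on $Y$. It vanishes outside $D$, hence to
infinite order on $M$. Thus $u\in\I_{(p,s-1)}(D)$ and $\opa u=f$.
\hfill$\square$

\bigskip

To reach the next degree we add one hypothesis:
\begin{equation}\label{concave}
i\pa\opa g\le0\quad\text{on }G.
\end{equation}

\begin{theorem}\label{second}
If (\ref{concave}) holds as well, then $H^{p,s}(D,\I)=0$ for $0\le p\le n$ and
$0\le s\le n-1$.
\end{theorem}

This contains \cite[Theorem 2.2]{BH}. There $g$ is pluriharmonic near $\ol D$,
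and $r$ is plurisubharmonic near $\ol M$ and strictly so near $\ol M\cap N$.
The proof needs an approximation lemma, in which $w$ is the weight of Step 2.

\begin{lemma}\label{runge}
Assume (\ref{concave}), and let $t<t'<0$. Every holomorphic form
$h\in L^2(G(t),1/w)$ is the limit in $L^2(G(t'),1/w)$ of holomorphic forms
$h_k\in L^2(G,1/w)$.
\end{lemma}

{\it Proof of the Lemma.} Take $t<a<b<t'$ and a smooth function $\theta$ of $g$,
equal to $0$ for $g\le a$ and to $1$ for $g\ge b$. The function
$\Phi=\log w-k(g-b)$ is plurisubharmonic for $k\ge0$. So (H) gives solutions of
$\opa\gamma_k=\opa\theta\wedge h$ in $G$ with
\[
\int_G|\gamma_k|^2\frac{e^{k(g-b)}}{w}
\le C\int_G|\opa\theta\wedge h|^2\frac{e^{k(g-b)}}{w}
\le C\int_G\frac{|\opa\theta\wedge h|^2}{w}.
\]
Since $g-b\ge t'-b>0$ on $G(t')$, we have $\gamma_k\to0$ in $L^2(G(t'),1/w)$.
Put $h_k=\theta h-\gamma_k$.\hfill$\square$

\bigskip

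{\it Proof of the theorem.} Let $s=n-1$. In the proof of Theorem \ref{first},
the inequality $s+1<n$ was used only to obtain (\ref{correct}). By (ii) it is
therefore enough to show that $\int_{G_j}f_j\wedge h=0$ for $j\ge1$ and all
holomorphic $(n-p,0)$-forms $h\in L^2(G_j,1/w)$. Apply the lemma with $t=t_j$
and $t'=t_{j+1}$. The form $f_j$ vanishes outside $G_{j+1}$, and
$f_j=\opa_G(\chi_jf)$ by (i). Hence
\[
\int_{G_j}f_j\wedge h=\lim_{k\to\infty}\int_Gf_j\wedge h_k
=\pm\lim_{k\to\infty}\int_G\chi_jf\wedge\opa h_k=0.\tag*{$\square$}
\]

The two theorems and the sequence (\ref{exact}) give at once existence and
uniqueness in the Cauchy problem for cohomology classes.

\begin{corollary}\label{cor}
For $0\le p\le n$, restriction $H^{p,q}(D)\to H^{p,q}(M)$ is bijective when
$0\le q\le n-3$. Under (\ref{concave}) it is also bijective when $q=n-2$.
\end{corollary}

\section{Eggs and tin cans}

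Two examples show what Theorem \ref{second} adds, and why it needs an extra
hypothesis. Consider first the convex egg $\{r\le0\}$ in $\C^n$, where
\[
r=|z_1|^2+|z_2|^2+|z_3|^{m_3}+\dots+|z_n|^{m_n}-1
\]
and the $m_k\ge4$ are even. Let $g$ be a nonconstant real affine function which
vanishes at an interior point of the egg. By convexity the hyperplane $\{g=0\}$
is transversal to the boundary, so all our hypotheses hold. In
\cite[Section 3]{BH} such slices are discussed when the Levi form degenerates
somewhere on the edge $\ol M\cap N$, and only the first theorem of that paper
applies to them. Theorem \ref{second} gives $H^{p,n-1}(D,\I)=0$ for every slice,
and hence $H^{p,n-2}(D)\simeq H^{p,n-2}(M)$. For earlier work on the tangential
equation in degree $n-2$, see Shaw \cite{S}.

Now take a tin can. Let $n\ge2$, write $z=(z_1,z')$, and put $r=|z'|^2-1$. Let
$g$ be a smooth function of $z_1$, negative for $|z_1|<1$ and equal to
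$\log|z_1|$ for $|z_1|\ge\frac12$. Then
\[
D=\{|z_1|<1,\ |z'|\le1\}
\]
satisfies the hypotheses of Theorem \ref{first}. Choose a smooth function
$\tau(z')\ge0$, not identically zero, with compact support in the open unit
ball. For $h$ holomorphic in the unit disc, the form
\[
f=h(z_1)\,\tau(z')\,d\ol z_2\wedge\dots\wedge d\ol z_n
\]
is $\opa$-closed and vanishes near $M$. Suppose that $f=\opa u$ with
$u\in\I_{(0,n-2)}(D)$, and write $dz'=dz_2\wedge\dots\wedge dz_n$. On each ball
$D\cap\{z_1=c\}$ we have $f\wedge dz'=d(u\wedge dz')$ and
$\opa r\wedge dz'=dr\wedge dz'$. The second identity shows that $u\wedge dz'$
pulls back to zero on the boundary sphere. Stokes' formula then gives
$h(c)\int\tau=0$, so $h=0$. Hence $H^{0,n-1}(D,\I)$ is infinite dimensional. The
range of degrees in Theorem \ref{first} is thus sharp, and (\ref{concave})
cannot be omitted from Theorem \ref{second}.

\end{document}
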